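# The localization length of the one-dimensional Anderson model to all orders in the disorder, uniformly in the energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed formula for the Lyapunov exponent and the integrated density of states of the one-dimensional Anderson model. Its error is smaller than any prescribed power of the disorder strength, uniformly on the whole real energy axis. The site energies may have any distribution with finite moments, including a discrete one. Near the band edges, the white-noise formula is exact to all orders once its parameters are renormalized. A continued fraction plays the same role at the band centre. The corrections due to skewness and kurtosis at the edge are computed explicitly.

## I. Introduction

For weak disorder of variance $\sigma^2$, the inverse localization length of the Anderson chain at energy $E=2\cos k$ is approximately $\sigma^2/(8\sin^2k)$ [1]. This expression fails at the band centre [2] and at the band edges, and higher orders of perturbation theory contain small denominators at rational values of $k/\pi$ [3]. Tessieri and Izrailev [4] replaced the chain by an oscillator with white-noise frequency and obtained one formula for both the interior and the edge of the band. That formula is a leading-order approximation without an error bound, and it misses the band-centre anomaly.

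Later work treated the anomalous regions separately. The crossover at the centre was studied in [5] and, with error estimates, in [6]. Sadel and Schulz-Baldes [7] established the leading scaling laws along curves approaching a band edge. Continuum limits of general $2\times2$ matrix products were solved in [8]. Expansions to all orders are known at a fixed interior resonance, by Campanino and Klein [9] under regularity assumptions on the distribution, and through the general theorem of [10] for bounded disorder. These expansions do not cover the edges and are not uniform in the energy.

In this paper we prove that, for every $P$, the complex Lyapunov exponent at $E=z+1/z$ satisfies

$$
w(E)=-\log z+\sum_{\tau}\sum_{p<P}\sigma^{p}\,W_{\tau,p}\!\left(\frac{1-z/\tau}{\sigma^{\beta_\tau}}\right)+O(\sigma^{P}),\tag{1}
$$

**uniformly in $E\in\mathbb R$.** The sum runs over roots of unity $\tau$ and has finitely many nonzero terms. Each $W_{\tau,p}$ is obtained by finitely many algebraic operations and derivatives from an Airy function, from one continued fraction, or from rational functions. The precise statement is Theorem 3. It rests on two normal forms, Theorems 1 and 2, which show that no new special functions appear at higher orders. We know of no earlier version of these three results.

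Several tools are borrowed. Approximate coboundaries are used in [6,7,10,11]. The Fourier solution of the white-noise problem is due to Halperin [12]. The description of transfer operators by representations of $SL(2,\mathbb R)$ is developed in [13]. Our normal form is in the spirit of Birkhoff's, and the last step is a rigorous version of matched asymptotic expansions.

## II. Definition of the model

We consider

$$
\psi_{n+1}+\psi_{n-1}+\sigma V_n\psi_n=E\psi_n ,\tag{2}
$$

where the $V_n$ are independent and identically distributed. All moments $\mu_j=\mathbb E V^j$ are finite, with $\mu_1=0$ and $\mu_2=1$. We put $\kappa_4=\mu_4-3$.

Let $\lambda$ be the Lyapunov exponent and $\mathcal N$ the fraction of states above $E$. The complex exponent is $w=\lambda+i\pi\mathcal N$. Write

$$
E=z+1/z,\quad |z|\le1,\quad \operatorname{Im}z\le0,\qquad \Delta=1/z-z,\qquad \alpha=\sigma/\Delta .
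$$

Without disorder $w=-\log z$, with imaginary part in $[0,\pi]$. The reflection $(E,V)\to(-E,-V)$ sends $z$ to $-\bar z$ and conjugates $w+\log z$. It is therefore enough to treat the upper edge and the energies above it, together with the interior of the band.

For a root of unity $\tau$, let $q$ be the order of $\tau^2$. The edges have $q=1$ and the centre has $q=2$. Set

$$
X_\tau=\frac{1-z/\tau}{\sigma^{\beta_\tau}},\qquad 
\beta_\tau=\begin{cases}2/3,&q=1,\\ 2,&q\ge2.\end{cases}
$$

The variable $X_\tau$ lies in a closed sector $\Sigma_\tau$: the first quadrant for $\tau=1$, the fourth for $\tau=-1$, and the right half-plane otherwise. The *window* of $\tau$ is the region $|X_\tau|\le\sigma^{-\delta}$, with $\delta=1/100$.

We write $\langle x\rangle=1+|x|$. Throughout, $\sigma$ is small. Constants may depend on the distribution and on the order of the expansion, but never on $E$ or $\sigma$.

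## III. The transfer operator and its normal form

### A. Test functions

Take $\psi_0=1$ and $\psi_1=i$. The Riccati variable $R_n=\psi_{n+1}/\psi_n$ obeys $R_n=E-\sigma V_n-1/R_{n-1}$ and stays in the upper half-plane. Define

$$
\mathcal PF(R)=\log R+\mathbb E\,F(E-\sigma V-1/R).
$$

If $F-\log(R+i)$ is bounded and measurable, then

$$
w=\lim_{n\to\infty}\frac1n\sum_{j<n}\mathbb E\,(\mathcal PF-F)(R_j).\tag{3}
$$

Indeed, the sum telescopes to $\mathbb E[\sum_{j<n}\log R_j+\log(R_n+i)]$ plus a term bounded in $n$. The real part of the bracket is $\log|\psi_{n+1}+i\psi_n|$, which is within a constant of the logarithm of the norm of the transfer matrix. Up to a bounded term, the imaginary part is $\pi$ times the number of sign changes of $\operatorname{Re}\psi$. Sturm's oscillation theorem completes the argument.

In particular, if $\mathcal PF-F$ is everywhere within $r$ of a constant, then $w$ is within $r$ of that constant.

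### B. The algebra of generators

Consider pairs $(c,h)$, where $c$ is a number and $h$ is a holomorphic function of $y$. We identify $(0,h)$ with $h$ and define

$$
K(c,h)=h',\qquad H(c,h)=yh'-c/2,\qquad G(c,h)=cy-y^2h'.
$$

Direct calculation gives

$$
[K,H]=K,\qquad [H,G]=G,\qquad [G,K]=2H.\tag{4}
$$

The Casimir element $\mathcal C=2(H^2+H+KG)$ sends $(c,h)$ to the constant function $c$.

Let $\mathcal A$ be the algebra generated by $1,K,H,G$, with coefficients polynomial in one parameter. Let $\mathcal A_+$ be the span of the nonempty words. Elements of $\mathcal A_+$ annihilate constants, and $\mathcal C\mathcal A_+=\mathcal A_+\mathcal C=0$.

We shall assign weights to $K,H,G$ and to the parameter. An element has weight at most $m$ if it is a combination of monomials of total weight at most $m$.

The groups $e^{sY}$ used in Secs. V and VI, and inside the band in Sec. IV, act on pairs $(0,h)$ by composition with automorphisms of the domain. Hence the remainder of the Taylor series of $e^{sY}F$ after $m\ge1$ terms is at most $|s|^m\sup|Y^mF|/m!$.

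### C. The normal form recursion

Let $\mathcal L=L_0+\sum_{j\ge1}\eta^jL_j$ be a formal series in $\mathcal A_+$, with $L_j$ of weight at most $\nu j+1$ for $j\ge1$. Suppose that every $Y\in\mathcal A_+$ of weight at most $m$ can be decomposed as

$$
Y=SL_0-L_0T+N+B\,\mathcal C .\tag{5}
$$

Here $S\in\mathcal A$ and $T\in\mathcal A_+$ have weight at most $m-1$, $N$ belongs to a prescribed subspace of $\mathcal A_+$, and $B$ is a scalar polynomial. The last two terms have weight at most $m$.

Starting from $S_0=T_0=1$, apply (5) successively to

$$
Y_j=\sum_{i=1}^{j}L_iT_{j-i}-\sum_{i=1}^{j-1}S_iN_{j-i}.
$$

By induction, $Y_j$ has weight at most $\nu j+1$, and $S_j,T_j$ have weight at most $\nu j$. The resulting power series satisfy

$$
\mathcal L\,T=S\,(L_0+N)+B\,\mathcal C .\tag{6}
$$

If all series are truncated at order $n$, the two sides differ by finitely many terms of order $j>n$. Each lies in $\mathcal A_+$ and has weight at most $\nu j+1$.

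Finally, suppose that $F$ has $c=1$ and that $(L_0+N)F$ is a constant $\Lambda$. Then the right side of (6) sends $F$ to the constant $A\Lambda+B$, where $A$ is the scalar part of $S$.

## IV. Weak disorder expansion away from the resonances

### A. The coefficients

Put $\zeta=(R-1/z)/(R-z)$, and let the pair $(1,h)$, in the variable $\zeta$, represent $F=\log(R-z)+h(\zeta)$. Then $\Delta\,\partial_R$ acts as $J=K-2H-G$. The free step multiplies $\zeta$ by $z^2$, so

$$
\mathcal PF-F=-\log z+(\Phi-1)F+h(\zeta)-h(z^{-2}\zeta),\qquad \Phi=\mathbb E\,e^{-\alpha VJ},\tag{7}
$$

with the right side evaluated at the point $z^2\zeta(R)$.

We require (7) to equal $-\log z+\sum_{n\ge2}\alpha^n\omega_n$, with $h=\sum_{n\ge2}\alpha^nh_n$ and $h(0)=0$. The operator $J^j$ changes the exponent of $\zeta^m$ by at most $j$, and $J^j(1,0)$ is a polynomial of degree $j$.

Solving recursively therefore expresses $\omega_n$ as a finite sum over walks $0\to m_1\to\dots\to m_r\to0$ with $m_i\ge1$. Each step has a cost of at least $2$ and at least its length, and the costs add up to $n$. A walk contributes a real constant times $\prod_i(z^{-2m_i}-1)^{-1}$. The coefficients of the polynomial $h_n$ are the corresponding sums over open walks. For example, $\omega_2=-1/2$.

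Thus $w_n(z)=\omega_n/\Delta^n$ is a real rational function that vanishes at infinity and has poles only at roots of unity. A walk that visits positive multiples of $q$ exactly $l\ge1$ times costs at least $2q+2(l-1)$. Allowing for the factor $\Delta^{-n}$, a pole of order $l$ of $w_n$ at $\tau$ satisfies

$$
n-\beta_\tau l\ge 2q-2\quad(q\ge2),\qquad n-\beta_\tau l\ge 2/3\quad(q=1).\tag{8}
$$

Fix $n_0$, and put

$$
D=\min\Big(1,\min_{1\le m<n_0}|z^{-2m}-1|\Big),\qquad \theta=|\alpha|D^{-1/2}.
$$

For $n<n_0$, the coefficients of $\alpha^nh_n$ are $O(\theta^n)$, and $\alpha^n\omega_n=O(|\alpha|^2\theta^{n-2})$. Outside the windows with $q<n_0$ we have $\theta\le C\sigma^{\delta/2}$. We claim that in this region

$$
w=-\log z+\sum_{n<n_0}\sigma^nw_n(z)+O(\sigma^{\delta n_0/2}).\tag{9}
$$

Inside the band, $\zeta$ ranges over the unit disc. Truncating $h$ leaves a remainder $O(\theta^{n_0})$ in (7), so (9) follows from (3). The same proof works with any smaller positive exponent in place of $\delta$.

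### B. Energies outside the band

For $E>2$ the test function is singular at the real point $R=z$. We must show that the process rarely leaves the neighbourhood of $1/z$.

Put $\chi=1-z^2$, and redefine $\theta=\alpha/\sqrt\chi$, which changes it by a bounded factor. Outside the edge window, $\theta\le z\sigma^{3\delta/2}$. Hence $E$, $1/\sigma$ and $1/\chi$ are bounded by powers of $1/\theta$. The variable $u=(R-1/z)/\Delta$ obeys

$$
u_n=\frac{z^2u_{n-1}}{1+\chi u_{n-1}}-\alpha V_n .
$$

*Confinement.* While $|u|\le1/2$, iteration gives

$$
u_n=z^{2n}u_0-\alpha\sum_{j=1}^n z^{2(n-j)}V_j+O\big(\max_{j<n}|u_j|^2\big).
$$

By the Marcinkiewicz–Zygmund inequality, every $L^m$ norm of the noise term is $O(\theta)$. Fix $M$ and suppose $|u_0|\le r\sqrt\theta$ with $r\le3$. A union bound and induction give $|u_n|\le(r+2)\sqrt\theta$ for all $n\le\theta^{-M}$, except with probability $O(\theta^\infty)$.

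*Return.* Let $R_0$ be arbitrary and put $\ell=\lceil1/(\theta\chi)\rceil$. Consider the real orbit $\hat R_j$ that starts at $\hat R_1=1/z$ and is driven by $V_2,\dots,V_\ell$. Except with probability $O(\theta^\infty)$, it satisfies $|\hat u_j|\le2\sqrt\theta$, and hence $\hat R_j\ge e^{\chi/4}$.

The quantity $d_j=1/(R_j-\hat R_j)$ obeys $d_{j+1}=\hat R_j^2d_j+\hat R_j$. On the event just described,

$$
d_\ell=\Pi\,(d_1+t),\qquad \Pi\ge z^{-2}e^{(\ell-2)\chi/2},\qquad t\ge z,
$$

where $\Pi$ and $t$ do not depend on $V_1$.

If $|u_\ell-\hat u_\ell|>\sqrt\theta$, then $|d_1+t|<1/(\Pi\Delta\sqrt\theta)=z^2o(\sigma)$, and so $|1/d_1+1/t|=o(\sigma)$. Since $1/d_1=z-1/R_0-\sigma V_1$, this confines $V_1$ to an interval of length $o(1)$ determined by the other variables. As $V$ is not constant, the probability of this event is bounded away from one. Thus $|u_\ell|\le3\sqrt\theta$ with probability at least some $c>0$, from every starting point.

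Repeat the trial $\lceil1/\theta\rceil$ times, and use confinement after the first success. The Markov property gives

$$
\mathbb P(|u_j|>5\sqrt\theta)=O(\theta^\infty)\quad\text{for all large }j.
$$

Now use the truncated test function on $|u|\le1/2$, where $|\zeta|\le1$, and use $\log(R+i)$ elsewhere. Then $\mathcal PF-F=O(\log(1/\theta))$ everywhere. For $|u|\le5\sqrt\theta$, the Taylor estimate for (7) applies on the event $|\alpha V|\le1/4$, and the complement contributes $O(\theta^\infty)$. Equation (3) gives (9).

## V. The neighbourhood of the band edges

### A. The white-noise problem

Introduce

$$
\eta=(2\sigma)^{1/3},\qquad \epsilon=\eta^2/2,\qquad \xi=(E-2)/\epsilon^2,\qquad R=1+\epsilon y,
$$

and identify a test function $F(y)$ with the pair $(1,F)$. The recursion becomes $y\mapsto y/(1+\epsilon y)+\epsilon\xi-\eta V$. Consequently $\mathcal P-1=\epsilon\,e^{\epsilon G}\mathcal L$, where

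$$
\mathcal L=\epsilon^{-1}\Big(\mathbb E\,e^{(\epsilon\xi-\eta V)K}-e^{-\epsilon G}\Big)=L_0+\sum_{j\ge1}\eta^jL_j,\qquad L_0=K^2+\xi K+G .\tag{10}
$$

Give $\xi,K,H,G$ the weights $2,2,3,4$. Then $L_j$ has weight $2j+4\le5j+1$.

Let $a=\mathrm{Ai}+i\,\mathrm{Bi}$ and

$$
\Omega(\xi)=a'(\xi)/a(\xi),\qquad \Omega'=\xi-\Omega^2 .
$$

We use the following standard facts [14]. The function $\Omega$ is holomorphic for $\operatorname{Im}\xi>-1$. There it has a differentiable asymptotic expansion $\sqrt\xi-1/(4\xi)+\cdots$ in powers of $\xi^{-1/2}$. For real $\xi$, one has $\operatorname{Im}\Omega=1/(\pi|a|^2)>0$ and

$$
\operatorname{Re}\Omega=\frac12\,\frac{\int_0^\infty s^{1/2}e^{\xi s-s^3/12}\,ds}{\int_0^\infty s^{-1/2}e^{\xi s-s^3/12}\,ds}.\tag{11}
$$

This is the ratio of integrals that appears in [4]. By the minimum principle, $\operatorname{Im}\Omega\ge0$ in the upper half-plane.

For real $\xi$ put $g(s)=a(\xi+is)/a(\xi)$. Then $g'=i\Omega(\xi+is)g$ and $g''=-(\xi+is)g$. Since $\operatorname{Im}\Omega(\xi+is)\ge1$ for $s\ge C\langle\xi\rangle$, it follows that

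$$
|g^{(m)}(s)|\le C_m(\langle\xi\rangle+s)^{m/2}e^{-s/\langle\xi\rangle},\qquad s\ge0 .
$$

For rapidly decaying $f$ with $f(0)=0$, write $\{f\}=\int_0^\infty e^{isy}f(s)\,ds/s$. Integration by parts gives

$$
K\{f\}=\{isf\},\qquad H\{f\}=-\{sf'\},\qquad G\{f\}=\{isf''\}+if'(0).
$$

Define $F_\xi$, up to an irrelevant constant, by $KF_\xi=-\{isg\}$. In the same way one finds $HF_\xi=\tfrac12+\{sg'\}$ and $GF_\xi=\Omega-\{isg''\}$. Therefore

$$
L_0F_\xi=\Omega(\xi),\qquad \sup_{\operatorname{Im}y>0}|YF_\xi|\le C_Y\langle\xi\rangle^{m/2}\tag{12}
$$

for every $Y\in\mathcal A_+$ of weight at most $m$. The bounds on $KF_\xi$ and $GF_\xi$ also show that $F_\xi-\log(y+i)$ is bounded.

### B. Reduction of the higher orders

We now establish (5) with $N$ a polynomial multiple of $K$.

Use (4) to order each word as $K^aH^bG^c$. If it ends in $G$, replace that factor by $L_0-K^2-\xi K$. If it ends in $H^2$, replace that factor by $\mathcal C/2-H-KG$. Modulo $\mathcal AL_0$ and $\mathcal C$, each replacement lowers $b+2c$, as does each commutator. Hence only the words $K^a$ with $a\ge1$ and $K^aH$ with $a\ge0$ remain.

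The same rules give

$$
[L_0,K^{a+1}]=(a+1)K^a(2H-a),\tag{13}
$$

$$
\begin{aligned}
[L_0,K^aH]={}&(2a+3)K^{a+2}+(2a+2)\xi K^{a+1}-a(a+1)K^{a-1}H\\
&-(2a+1)K^aL_0+\delta_{a,1}\mathcal C .
\end{aligned}\tag{14}
$$

Equation (13) eliminates the words $K^aH$. Equation (14) then lowers every power $K^{a+2}$, until only $K$ is left. No step raises the weight, and the element commuted with $L_0$ has weight one less than the word it eliminates. This proves (5).

Apply (6) with $\nu=5$, truncated at order $n$, and put $\rho=\eta\langle\xi\rangle^{5/2}$. The operator $L_0+N$ is simply $L_0$ at a shifted real parameter $\xi'=\xi+O(\rho)$.

Take $TF_{\xi'}$ as the test function. By (12), a leftover term of order $j>n$ contributes at most

$$
C\epsilon\,\eta^j\langle\xi\rangle^{(5j+1)/2}\le C\rho^{j+2}.
$$

The Taylor remainders of the two exponentials in (10), expanded through degree $n+2$, contribute $O(\rho^{n+3})$. Equation (3) now yields the first result.

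**Theorem 1.** *There are real polynomials $A_j,B_j,p_j$, determined by the moments of $V$, with the following property. For every $n\ge0$ and all sufficiently small $\rho=\eta\langle\xi\rangle^{5/2}$,*

$$
w=\epsilon\Big[\Big(1+\sum_{j=1}^n\eta^jA_j(\xi)\Big)\,\Omega\Big(\xi+\sum_{j=1}^n\eta^jp_j(\xi)\Big)+\sum_{j=1}^n\eta^jB_j(\xi)\Big]+O(\rho^{n+3}).\tag{15}
$$

Thus the lattice and all the higher cumulants of the disorder only change the argument, the amplitude and the additive term of the white-noise formula.

### C. The first corrections

Write $\sim$ for equality modulo $\mathcal A_+L_0+L_0\mathcal A_+$. Expanding (10) gives

$$
L_1=-\frac{\mu_3}{3}K^3,\qquad L_2=\frac{\kappa_4}{12}K^4+\frac14\big[(K^2+\xi K)^2-G^2\big]\sim\frac{\kappa_4}{12}K^4 .
$$

The bracket drops out because it is half the anticommutator of $L_0$ with $K^2+\xi K-G$. From (13) and (14),

$$
K^3\sim\tfrac{8}{15}\xi^2K-\tfrac4{15}\xi L_0-\tfrac15\mathcal C,\qquad
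K^4\sim\big(\tfrac37-\tfrac{16}{35}\xi^3\big)K+\tfrac8{35}\xi^2L_0+\tfrac6{35}\xi\,\mathcal C .
$$

Hence

$$
p_1=-\tfrac8{45}\mu_3\xi^2,\qquad A_1=\tfrac4{45}\mu_3\xi,\qquad B_1=\tfrac1{15}\mu_3 .
$$

When $\mu_3=0$, the first corrections are

$$
p_2=\kappa_4\big(\tfrac1{28}-\tfrac4{105}\xi^3\big),\qquad A_2=\tfrac2{105}\kappa_4\xi^2,\qquad B_2=\tfrac1{70}\kappa_4\xi .
$$

At $\xi=0$ the second order is short for any $\mu_3$. There $5K^3=[L_0,KH+K]+3KL_0-\mathcal C$, so $T_1=\mu_3(KH+K)/15$. Using $K^4H\sim2K^4$, we obtain

$$
Y_2=L_2+L_1T_1\sim\Big(\frac{\kappa_4}{28}-\frac{\mu_3^2}{35}\Big)K .
$$

Since $\arg\Omega(0)=\pi/3$ and $\Omega'(0)=-\Omega(0)^2$, it follows that

$$
\lambda(2)=\lambda_0+\frac{\mu_3}{15}\sigma+\Big(\frac{\kappa_4}{7}-\frac{4\mu_3^2}{35}\Big)\lambda_0^2+O(\sigma^{5/3}),\qquad
\lambda_0=\frac{6^{1/3}\sqrt\pi}{2\Gamma(1/6)}\,\sigma^{2/3}.\tag{16}
$$

The leading term agrees with [3,4]; the prefactor of [3] had been questioned in [7]. For skewed disorder, its relative error is of exact order $\sigma^{1/3}$. For the box distribution, the first correction is $-6\lambda_0^2/35$.

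## VI. The band centre and the other resonances

### A. Averaging

Let $\tau=e^{-ik_0}$, with $0<k_0<\pi$, be a root of unity, and let $z=e^{-ik}$ be close to it. We return to the variable $\zeta$ and put

$$
x=\frac{16i(k-k_0)\sin^2k}{\sigma^2},\qquad \rho=\sigma\langle x\rangle^2,\qquad \Theta(c,h)=\big(c,h(\tau^{-2}\zeta)\big).
$$

The right side of (7) becomes $ik_0+(\Phi-e^{-\alpha^2xH/2}\Theta)F$. Give each of $x,K,H,G$ weight one.

Conjugation by $\Theta$ multiplies each word by a root of unity. Call a word *resonant* if this factor is $1$, that is, if its numbers of letters $G$ and $K$ agree modulo $q$. For $U=1+\sum_{j\ge2}\alpha^jU_j$ and $\Theta F=F$, we have

$$
(\Phi-e^{-\alpha^2xH/2}\Theta)UF=ZF,\qquad Z=\Phi U-e^{-\alpha^2xH/2}\,\Theta U\Theta^{-1}.
$$

At order $j$, the unknown $U_j$ enters $Z$ through $U_j-\Theta U_j\Theta^{-1}$. We choose $U_j\in\mathcal A_+$, of weight at most $j$, to cancel all nonresonant words. Using $KG+GK=\mathcal C-2H^2$, we obtain

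$$
Z=\frac{\alpha^2}{2}\Big(L_0-\mathcal C+\sum_{j\ge1}\alpha^jL_j\Big),\qquad L_0=6H^2+xH+\delta_{q,2}(K^2+G^2).\tag{17}
$$

Each $L_j$ is resonant and has weight at most $j+2\le2j+1$.

### B. Resonances with $q\ge3$

Here $L_0(1,0)=-x/2$ and $L_0\zeta^m=m(6m+x)\zeta^m$. We can therefore solve

$$
\Big(\sum_{j\ge0}\alpha^jL_j\Big)\Big(1,\sum_{j\ge1}\alpha^jf_j\Big)=-\frac x2+\sum_{j\ge1}\alpha^j\Lambda_j(x)
$$

recursively, with $f_j$ a polynomial in $\zeta^q$. The functions $\Lambda_j$ and the coefficients of $f_j$ are rational in $x$, with poles only at negative multiples of $6$. By induction they are $O(\langle x\rangle^{2j})$ for $\operatorname{Re}x\ge-1$. Truncating and using (3) gives, for small $\rho$,

$$
w=ik+\frac{\sigma^2}{8\sin^2k}\Big[1-\sum_{j=1}^n\alpha^j\Lambda_j(x)\Big]+O(\rho^{n+3}).\tag{18}
$$

### C. The band centre

For $q=2$ we prove (5) within the algebra of resonant words, with $N$ a combination of $H$ and $H^2$. We use induction on the length $m$ of a word; the only resonant word of length one is $H$. Write $\approx$ for equality modulo left multiples of $L_0$, multiples of $\mathcal C$, and shorter words, all of total weight at most $m$.

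In this sense the letters commute, $KG\approx-H^2$, and $K^2+G^2\approx-6H^2$. The element $Q=K^2-G^2$ thus satisfies $Q^2\approx32H^4$. Every resonant word of length $m\ge2$ therefore reduces to a combination of $H^m$ and $H^{m-2}Q$.

From (4) we get $[L_0,H]=2Q$ and $[L_0,Q]\approx128H^3$. Consequently

$$
[L_0,H^{m-1}]\approx2(m-1)H^{m-2}Q\quad(m\ge2),\qquad
[L_0,H^{m-3}Q]\approx64(m-1)H^m\quad(m\ge3).
$$

These relations eliminate everything except $H$ and $H^2$, with the weights required in (5).

The normal form is thus $K^2+G^2+bH^2+xH$, with renormalized $x$ and $b$. Apply this operator to $F=(1,\sum_{m\ge1}g_m\zeta^{2m}/2m)$. The result is the constant $g_1-x/2$, provided that

$$
(2m+1)g_{m+1}+(2mb+x)g_m+(2m-1)g_{m-1}=0,\qquad g_0=-1 .
$$

The ratios $r_m=-g_m/g_{m-1}$ must satisfy

$$
r_m=\frac{2m-1}{2mb+x-(2m+1)r_{m+1}} .
$$

For $|b-6|\le1$ and $\operatorname{Re}x\ge-1$, each of these maps preserves the disc $|r|\le1/3$ and has derivative at most $1/3$ there. Hence there is a solution with $|g_m|\le3^{-m}$, holomorphic in the parameters, and

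$$
g_1=\Xi(x,b)=\cfrac{1}{x+2b-\cfrac{3^2}{x+4b-\cfrac{5^2}{x+6b-\cdots}}}\;.\tag{19}
$$

Every nonempty word applied to $F$ is bounded on the unit disc, uniformly in $x$ and $b$. Moreover, cutting (19) after $m$ levels changes it by $O(|x|^{-2m})$. Thus $\Xi$ has a uniform asymptotic expansion in $1/x$. By Cauchy's estimates, so do all its derivatives at $b=6$, $\operatorname{Re}x\ge0$.

Now apply (6) with $\nu=2$ and with $\alpha$ in place of $\eta$. The parameters shift by $O(\rho)$, so they remain in the admissible domain. Use the test function $UTF$, with $T$ truncated at order $n$ and $U$ at order $n+2$. A leftover term of order $j>n$ contributes $O(\sigma^{j+2}\langle x\rangle^{2j})$, and the Taylor remainders contribute $O(\rho^{n+3})$. This proves the second result.

**Theorem 2.** *There are power series $A=1+O(\alpha)$, $B=O(\alpha)$, $x'=x+O(\alpha)$ and $b=6+O(\alpha)$, with coefficients polynomial in $x$, with the following property. When they are truncated at order $n$ and $\rho=\sigma\langle x\rangle^2$ is sufficiently small, one has near $E=0$*

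$$
w=\frac{i\pi}2+\frac{\sigma^2}{8\sin^2k}\Big[1-A\Big(\Xi(x',b)-\frac{x'}2\Big)-B\Big]+O(\rho^{n+3}).\tag{20}
$$

For $n=0$ this is the known anomaly [2,3,5,6]. In particular, $\Xi(0,6)=0.0861\ldots$ gives $\lambda(0)\simeq0.1142\,\sigma^2$.

## VII. A formula for all energies

### A. Matching

Fix $\tau$ with $\operatorname{Im}\tau\le0$, and write $X=X_\tau$ and $\beta=\beta_\tau$. In its window, the relevant parameter $\rho$ is $O(\sigma^{1/4})$. At the upper edge and at an interior resonance we have, respectively,

$$
\xi=\frac{2^{2/3}X^2}{1-\sigma^{2/3}X},\qquad x=16X\sin^2k_0\,\big(1+O(\sigma^2X)\big),
$$

the second being a convergent series in $\sigma^2X$. Taylor expansion of (15), (18) or (20) gives the asymptotic series

$$
w+\log z\simeq\sum_{p}\sigma^pI_{\tau,p}(X),\qquad |I_{\tau,p}(X)|\le C_p\langle X\rangle^{15p}.\tag{21}
$$

Here $p$ runs over positive multiples of $1/3$. The growth bound holds because each factor $\sigma^{1/3}$ carries at most $\langle X\rangle^5$. Stopping before $p=n_0$ therefore leaves an error $O(\sigma^{n_0/2})$ throughout the window.

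By the properties of $\Omega$, $\Xi$ and $\Lambda_j$, each $I_{\tau,p}$ is continuous on $\Sigma_\tau$. It has an asymptotic Laurent expansion at infinity, uniformly in that sector.

To identify this expansion, write $w_n=\sum_{l}a_{n,l}(1-z/\tau)^{-l}$ near $\tau$. Choose an irrational $\delta'\in(0,\delta)$, and consider energies in the band with $|X|=\sigma^{-\delta'}$. Both (9), with $\delta'$ in place of $\delta$, and (21) apply there.

Each gives an asymptotic series in the monomials $\sigma^pX^{-l}$, of modulus $\sigma^{p+l\delta'}$. These exponents are distinct, and only finitely many of those occurring lie below any bound. The coefficients must therefore agree:

$$
I_{\tau,p}(X)\simeq\sum_l a_{p+\beta l,\,l}\,X^{-l}\qquad(X\to\infty),\tag{22}
$$

where $a_{n,l}=0$ unless $n$ is an integer at least $2$.

Define $W_{\tau,p}$ as $I_{\tau,p}$ minus its polynomial part, namely the terms $l\le0$ of (22). It is bounded on $\Sigma_\tau$. For $\operatorname{Im}\tau>0$, set $W_{\tau,p}(X)=\overline{W_{\bar\tau,p}(\bar X)}$. Since $w_n$ is a real rational function, the expansion of $W_{\tau,p}$ is again given by the terms $l\ge1$ of (22).

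If $q\ge3$ and $p<2q-2$, then (8) shows that all Laurent coefficients of the rational function $W_{\tau,p}$ vanish. So $W_{\tau,p}=0$, and only finitely many roots contribute at each order.

### B. The error estimate

Fix $n_0\ge3$. Only roots with $q<n_0$ matter, and their windows are disjoint for small $\sigma$. Those with $\operatorname{Im}\tau>0$ contain no physical value of $z$. Let $w_n^\tau$ be the polar part of $w_n$ at $\tau$. Since $w_n(\infty)=0$, we have $w_n=\sum_\tau w_n^\tau$.

Outside the window of $\tau$, Eq. (22) gives

$$
\sum_{p<n_0}\sigma^pW_{\tau,p}=\sum_{n<n_0}\sigma^nw_n^\tau+O(\sigma^{\delta n_0/2}).\tag{23}
$$

Indeed, each remainder is $O(\sigma^{p+\delta l})$ with $p+\beta l\ge n_0$, and $\beta\le2$.

Inside the window of $\tau$, Taylor expansion of the regular parts gives

$$
\sum_{p<n_0}\sigma^p(I_{\tau,p}-W_{\tau,p})=\sum_{n<n_0}\sigma^n\sum_{\tau'\ne\tau}w_n^{\tau'}+O(\sigma^{n_0/2}).\tag{24}
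$$

Here each remainder is $O(\sigma^{n+(\beta-\delta)m})$ with $n+\beta m\ge n_0$.

If $z$ lies in no window, combine (9) with (23). If it lies in the window of $\tau$, combine (21) and (24) with (23) for the other roots. In both cases the sum in (1), taken over $p<n_0$, has error $O(\sigma^{\delta n_0/2})$.

Finally take $n_0\ge2P/\delta$. The finitely many terms with $P\le p<n_0$ are $O(\sigma^P)$, because the functions $W_{\tau,p}$ are bounded. This proves the main result.

**Theorem 3.** *Let $V$ have zero mean, unit variance and finite moments of all orders. For every $P>0$ there is a constant $C_P$ such that, for all sufficiently small $\sigma$,*

$$
\sup_{E\in\mathbb R}\ \Big|\,\lambda+i\pi\mathcal N+\log z-\sum_\tau\sum_{p<P}\sigma^p\,W_{\tau,p}(X_\tau)\Big|\le C_P\,\sigma^P .
$$

*The bounded functions $W_{\tau,p}$ do not depend on $\sigma$ or $P$, and have the following form.*

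- *At $\tau=1$ they are polynomials in $X$ and $\Omega(2^{2/3}X^2)$. Those at $\tau=-1$ follow by reflection.*
- *At $\tau=\pm i$ they are linear combinations, with polynomial coefficients, of $1$, $\Xi$ and the partial derivatives of $\Xi$ at $(16X,6)$.*
- *At all other roots they are rational, and they vanish for $p<2q-2$.*

With $\xi_0=2^{2/3}X^2$, the first terms at the upper edge and at the centre are

$$
W_{1,2/3}=2^{-1/3}\Omega(\xi_0)-X,\qquad
W_{1,1}=\frac{\mu_3}{45}\big[3+4\xi_0\Omega(\xi_0)-8\xi_0^2\Omega'(\xi_0)\big],\qquad
W_{\pm i,2}=-\tfrac18\,\Xi(16X,6).
$$

### C. The localization length

The estimates above also give $\lambda\ge c\sigma^2$ at all energies:

- Outside the windows, (9) with large $n_0$ gives $\lambda=\tfrac12|\alpha|^2(1+o(1))$ in the band and $\lambda=-\log|z|\,(1+o(1))$ beyond it.
- In the interior windows, use (18) or (20) with $n=0$, together with $|\Xi|\le1/3$.
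- In the edge windows, use (15) with $n=0$. Equation (11) and the asymptotics of $\Omega$ give $\operatorname{Re}\Omega\ge c/\langle\xi\rangle$, so the main term dominates the error $O(\sigma^{1-15\delta})$.

For $P>2$, Theorem 3 therefore determines the localization length $1/\lambda$ with relative error $O(\sigma^{P-2})$, simultaneously at every real energy. The expansion is asymptotic: we do not claim that it converges, and it does not resolve the exponentially small tails of the density of states.
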